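\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\F{\mathbb{F}}
\def\FN{\mathbb{F}\mathcal{N}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Pe{P_{\mathrm{err}}}
\def\eye{\mathrm{I}}
\def\tr{\mathrm{tr}}
\def\lb{\bar{\lambda}}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}

\begin{document}
\title{A Short Proof of the Tang--Nehorai Theorems\\ on Sparse Support Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recovery of the common support of jointly sparse Gaussian signals from noisy
linear measurements is revisited. Tang and Nehorai bounded the optimal
probability of error for a fixed measurement matrix, and deduced a sufficient
condition for recovery with a Gaussian matrix. Both theorems are proved here
from a union bound and a one-dimensional Gaussian integral. The proof for the
Gaussian ensemble uses no eigenvalues, determinants or matrix inequalities.
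Each column that a wrong support omits yields a scalar test, and the bounds
for these tests multiply. The argument also weakens the requirement
$M=\Omega(K\log\frac NK)$ on the number of measurements to $M\ge 2K$ and
$M=\Omega(\log N)$. The accompanying lower bound is rederived in a few lines,
with a necessary correction to its constant.
\end{abstract}

\begin{IEEEkeywords}
Bhattacharyya coefficient, compressive sensing, jointly sparse signals,
probability of error, support recovery
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} joint support recovery, $T$ unknown vectors of length $N$
are non-zero on the same set $S$ of $K$ coordinates. One observes
\begin{equation}\label{model}
y(t)=Ax(t)+w(t),\qquad t=1,\ldots,T,
\end{equation}
where $A$ is a known $M\times N$ matrix and $w(t)$ is noise of variance
$\sigma^2$, and one must name $S$. In source localization, for example, $M$
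counts sensors, $T$ counts snapshots, and $S$ lists the directions of the
sources \cite{MCW}.

Tang and Nehorai \cite{TN} studied the optimal decision rule for Gaussian
signals. Their main recovery guarantee has two forms. For a fixed matrix,
\cite[Theorem~1]{TN} bounds the probability of error in terms of an
incoherence parameter $\lb$. For a Gaussian matrix, \cite[Theorem~5]{TN}
states that the probability of error vanishes when $M=\Omega(K\log\frac NK)$
and $T\log(M/\sigma^2)\gg\log[K(N-K)]$.

The second theorem ends a long chain of arguments. The eigenvalues of a ratio
of two covariance matrices are counted by a rank inequality, a QL
factorization and the Jacobi--Sturm rule \cite[Appendix~A]{TN}. They are
bounded by perturbing a block QR factorization \cite[Appendix~B]{TN}. Two
determinant inequalities turn this into a bound on their geometric mean. A
large deviation estimate \cite[Appendix~C]{TN} and a union bound over all
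pairs of supports then control $\lb$, and the first theorem is applied.

We know of no other proof of these theorems. The closest later work concerns
different regimes. Jin and Rao \cite{JR} found sharp thresholds for fixed $K$
and $T$. Park, Yu and Lee \cite{PYL} and Ramesh, Murthy and Tyagi \cite{RMT}
drew a new matrix for each snapshot. Khanna and Murthy \cite{KM} allowed
unknown signal variances and $K>M$, by bounding a R\'enyi divergence through
Khatri--Rao products.

This paper makes three contributions. First, and principally, we replace the
chain above by a direct argument (Theorem~\ref{thm_gauss}). A column that a
wrong support omits has a component orthogonal to that support. Along this
component the wrong hypothesis predicts pure noise, while the true hypothesis
predicts a larger variance. Taken in a suitable order, these scalar
comparisons give a product bound with independent factors, which we average.
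The parameter $\lb$ never appears, and the resulting theorem is stronger.
Second, the same scalar lemma gives the fixed-matrix theorem with its exact
constants (Theorem~\ref{thm_fixed}). Here we keep the outline of \cite{TN},
but a single identity replaces its Appendix~A. Third, we rederive the lower
bound of \cite{TN} without eigenvalue estimates and correct a factor of two
in it (Theorem~\ref{thm_lower}). No result of \cite{TN} is used in any proof.

The ingredients are not new. The Bhattacharyya bound is classical
\cite{Kailath}, and estimating it through conditional densities is a standard
device. Grouping supports by their overlap, and averaging a pairwise bound
over a Gaussian matrix, appear in the single-snapshot analyses of Wainwright
\cite{Wainwright} and Rahnama Rad \cite{Rad}. Successive orthogonal projection
is familiar from layered receivers \cite{Foschini}. The Gram--Schmidt
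distances we use, and their chi-square distributions, already occur in
\cite{TN} as a means of estimating eigenvalues. What we add is the direct
passage from these distances to the probability of error.

Section~\ref{sec_pre} fixes the model and proves two elementary lemmas.
Sections~\ref{sec_upper}, \ref{sec_lower} and~\ref{sec_gauss} treat the upper
bound, the lower bound and the Gaussian ensemble. Their proofs are independent
of one another. Section~\ref{sec_concl} concludes.

\section{Notations, Model, and Preliminaries}\label{sec_pre}

\subsection{Notations}

The field $\F$ is $\mathbb{R}$, with $\kappa=1/2$, or $\mathbb{C}$, with
$\kappa=1$. We write $\FN(\mu,\Sigma)$ for the Gaussian distribution, which is
circularly symmetric about $\mu$ in the complex case. The scalar distribution
$\FN(\mu,v)$ has density
\[
\Big(\frac{\kappa}{\pi v}\Big)^{\kappa}\exp\big(-\kappa|z-\mu|^2/v\big).
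\]
The columns of $A$ are $a_1,\ldots,a_N$, and $A_S$ consists of those indexed
by $S$. A dagger denotes the conjugate transpose, and logarithms are natural.
For positive sequences, $f\gg g$ means $g/f\to0$, and $f=\Omega(g)$ means that
eventually $f\ge cg$ for some constant $c>0$, however small. Throughout,
\[
h(\lambda)=\frac{2\sqrt{\lambda}}{1+\lambda},\qquad \lambda>0 .
\]
This function satisfies $h(\lambda)=h(1/\lambda)\le h(1)=1$ and is strictly
decreasing on $[1,\infty)$.

\subsection{Model}

The model is that of \cite{TN}. Let $1\le K<N$. The support $S$ is uniform
over the $L=\binom NK$ subsets of size $K$. In \eqref{model}, the entries
$x_n(t)$ with $n\in S$ are $\FN(0,1)$, the noise vectors are
$\FN(0,\sigma^2\eye_M)$, and all of these are independent. Given $A$ and $S$,
the snapshots are therefore i.i.d.\ $\FN(0,\Sigma_S)$, where
\[
\Sigma_S=\sigma^2\eye_M+\sum_{n\in S}a_na_n^\dagger .
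\]
Let $p_S$ be their joint density. The optimal rule selects a support that
maximizes $p_S$. Its probability of error, a function of $A$, is
\begin{equation}\label{perr}
\Pe=\frac1L\int\Big(\sum_S p_S-\max_S p_S\Big).
\end{equation}
We call $A$ \emph{non-degenerate} if every set of at most $M$ of its columns
is linearly independent. For two supports $S\neq S'$ we always write
$d=|S\setminus S'|=|S'\setminus S|$.

\subsection{Preliminaries for Hypothesis Testing}

The Bhattacharyya coefficient of two supports is
\[
\rho(S,S')=\int\sqrt{p_Sp_{S'}} .
\]
The first lemma is the usual union bound. Expectations in it are over $A$,
which may be random or fixed.

\begin{lm}\label{lm_union}
Suppose that $\E\rho(S,S')\le q^{d}$ for all $S\ne S'$, and that
$\theta=K(N-K)q<1$. Then
\[
\E\Pe\le\frac12\,\frac{\theta}{1-\theta}.
\]
\end{lm}

\textbf{Proof:} At a point where $S^*$ attains the maximum, the integrand in
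\eqref{perr} is
\[
\sum_{S\ne S^*}p_S\le\sum_{S\neq S^*}\sqrt{p_Sp_{S^*}}
\le\frac12\sum_S\sum_{S'\ne S}\sqrt{p_Sp_{S'}} .
\]
For each $S$ and $d$ there are $\binom Kd\binom{N-K}d\le[K(N-K)]^d$ choices of
$S'$. Hence $\E\Pe\le\frac12\sum_{d\ge1}\theta^d$. $\blacksquare$

\medskip
The second lemma bounds $\rho$ one coordinate at a time. Recall that for
jointly Gaussian variables, a conditional variance does not depend on the
values conditioned on.

\begin{lm}\label{lm_scalar}
Fix $A$ and linearly independent $u_1,\ldots,u_j\in\F^M$. For one snapshot
$y$, put $z_l=u_l^\dagger y$. Let $v_l$ and $v_l'$ be the conditional
variances of $z_l$ given $z_1,\ldots,z_{l-1}$ under $S$ and under $S'$. Then
\[
\rho(S,S')\le\prod_{l=1}^{j}h(v_l/v_l')^{\kappa T}.
\]
\end{lm}

\textbf{Proof:} The integral factors over snapshots, so we may take $T=1$.
Since $h\le1$, we may also extend the $u_l$ to a basis and take $j=M$. The
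change of variables $y\mapsto z$ then leaves $\rho$ unchanged. If $f$ and $f'$
are the densities of $\FN(\mu,v)$ and $\FN(\mu',v')$, completing the square
gives
\[
\int\!\sqrt{ff'}=h(v/v')^{\kappa}
\exp\Big[-\frac{\kappa|\mu-\mu'|^2}{2(v+v')}\Big]\le h(v/v')^{\kappa}.
\]
Write both densities of $z$ as products of conditional densities, and use this
bound to integrate out $z_M,z_{M-1},\ldots,z_1$ in turn. $\blacksquare$

\section{Upper Bound for Non-degenerate Measurement Matrices}
\label{sec_upper}

Following \cite{TN}, let $\lb_{S,S'}$ be the geometric mean of those
eigenvalues of $H=\Sigma_S^{1/2}\Sigma_{S'}^{-1}\Sigma_S^{1/2}$ that exceed
one, and let $\lb=\min_{S\ne S'}\lb_{S,S'}$.

\subsection{Binary Support Recovery}

\begin{pro}\label{pro_binary}
If $A$ is non-degenerate and $M\ge2d$, then
\[
\rho(S,S')\le\big[h(\lb_{S,S'})\,h(\lb_{S',S})\big]^{\kappa dT}.
\]
\end{pro}

\textbf{Proof:} The eigenvalues $\lambda_1,\ldots,\lambda_M$ of $H$ are also
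those of $\Sigma_{S'}^{-1/2}\Sigma_S\Sigma_{S'}^{-1/2}$. By the spectral
theorem there is a basis with $u_i^\dagger\Sigma_{S'}u_l=\delta_{il}$ and
$u_i^\dagger\Sigma_Su_l=\lambda_l\delta_{il}$. For this basis,
Lemma~\ref{lm_scalar} gives $\rho(S,S')\le\prod_lh(\lambda_l)^{\kappa T}$.

Evaluating $u^\dagger(\Sigma_S-\Sigma_{S'})u$ at $u=\sum_lc_lu_l$ in two ways,
we get
\[
\sum_l(\lambda_l-1)|c_l|^2=\sum_{n\in S\setminus S'}|a_n^\dagger u|^2
-\sum_{n\in S'\setminus S}|a_n^\dagger u|^2 .
\]
The $2d$ linear forms on the right are independent. By Sylvester's law of
inertia, any two diagonal representations of a Hermitian form have the same
numbers of positive and of negative coefficients \cite[Theorem~4.5.8]{HJ}. So
exactly $d$ of the $\lambda_l$ are above one and exactly $d$ are below one.
Exchanging $S$ and $S'$ inverts the $\lambda_l$, so these two groups have
geometric means $\lb_{S,S'}$ and $1/\lb_{S',S}$. Now apply Jensen's inequality
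in each group to the concave function $\log h(e^t)=-\log\cosh(t/2)$.
$\blacksquare$

\medskip
The optimal test between $S$ and $S'$ errs with probability
$\frac12\int\min(p_S,p_{S'})\le\frac12\rho(S,S')$. Since
$h(\lambda)^2\le4/\lambda$, this contains the binary bound
\cite[Proposition~2]{TN}.

\subsection{Multiple Support Recovery}

The following is \cite[Theorem~1]{TN}.

\begin{thm}\label{thm_fixed}
Let $A$ be non-degenerate, $M\ge2K$, and $\lb>4[K(N-K)]^{1/(\kappa T)}$. Then
\[
\Pe\le\frac12\,\frac{\theta}{1-\theta},\qquad
\theta=\frac{K(N-K)}{(\lb/4)^{\kappa T}} .
\]
\end{thm}

\textbf{Proof:} Proposition~\ref{pro_binary} gives
$\rho(S,S')\le h(\lb)^{2\kappa dT}\le(4/\lb)^{\kappa dT}$. Apply
Lemma~\ref{lm_union} with $q=(4/\lb)^{\kappa T}$. $\blacksquare$

\medskip
The proof equally allows $q=h(\lb)^{2\kappa T}$. Because $\lb>1$, the error
thus decays exponentially in $T$ even when $\lb\le4$.

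\section{An Information Theoretic Lower Bound}\label{sec_lower}

We use Fano's inequality in the following standard form \cite{HV}. Let $\beta$
be the mean of the Kullback--Leibler divergence $D(p_S\|p_{S'})$ over
independent uniform supports $S$ and $S'$. Then
\begin{equation}\label{fano}
\Pe\ge1-\frac{\beta+\log2}{\log L}.
\end{equation}

\begin{thm}\label{thm_lower}
For every matrix $A$, with Frobenius norm $\|A\|_{\mathrm F}$,
\[
\Pe\ge1-\frac{\kappa T\frac KN\big(1-\frac KN\big)\|A\|_{\mathrm F}^2}
{\sigma^2\log L}-\frac{\log 2}{\log L}.
\]
\end{thm}

\textbf{Proof:} The divergence equals
\[
\kappa T\Big(\tr\big[\Sigma_{S'}^{-1}(\Sigma_S-\Sigma_{S'})\big]
+\log\frac{\det\Sigma_{S'}}{\det\Sigma_S}\Big).
\]
The logarithm has mean zero by symmetry. The trace is at most
\[
\sum_{n\in S\setminus S'}a_n^\dagger\Sigma_{S'}^{-1}a_n
\le\sigma^{-2}\sum_{n\in S\setminus S'}\|a_n\|^2 .
\]
Each $n$ lies in $S\setminus S'$ with probability $\frac KN(1-\frac KN)$, so
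\eqref{fano} gives the claim. $\blacksquare$

\medskip
In \cite[Theorem~2]{TN} the denominator contains $2\sigma^2$ in place of
$\sigma^2$, owing to an extra factor $\frac12$ in the formula for the
divergence. That version is false. Take $\F=\mathbb C$, $K=1$, $\sigma=1$,
$T=100$ and $A=\sqrt g\,\eye_N$, where $Tg=\frac32\log N$. It would give
$\Pe\ge\frac14+o(1)$. Consider the rule that picks the coordinate of largest
total energy. The active coordinate has energy $(1+g)G$, where $G$ is a gamma
variable of mean and variance $100$. This exceeds $1.05\log N$ unless $G<70$,
an event of probability at most $\frac19$ by Chebyshev's inequality. Each
inactive coordinate exceeds $1.05\log N$ with probability
$O(N^{-1.05}\log^{99}N)$. Hence $\Pe\le\frac19+o(1)$. The correction does not
affect the orders of growth in the necessary conditions of \cite{TN}.

\section{The Gaussian Measurement Ensemble}\label{sec_gauss}

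The proofs in this section use only Lemmas~\ref{lm_union}
and~\ref{lm_scalar}.

\subsection{One Scalar Test for Each Omitted Column}

\begin{pro}\label{pro_product}
Let $A$ be non-degenerate and $M\ge2K$. Choose $j\le d$ indices in
$S\setminus S'$ and relabel them $1,\ldots,j$. Let $r_l$ be the distance from
$a_l$ to the span $V_l$ of $a_{l+1},\ldots,a_j$ and the columns of $A_{S'}$.
Then
\begin{equation}\label{product}
\rho(S,S')\le\prod_{l=1}^{j}h\Big(1+\frac{r_l^2}{\sigma^2}\Big)^{\kappa T}.
\end{equation}
\end{pro}

\textbf{Proof:} Let $r_lu_l$ be the component of $a_l$ orthogonal to $V_l$.
Non-degeneracy gives $r_l>0$. For $i<l$, both $a_l$ and $u_l$ lie in $V_i$, so
both are orthogonal to $u_i$. In particular the $u_l$ are orthonormal. We
apply Lemma~\ref{lm_scalar} to them.

Under $S'$ we have $z_l=u_l^\dagger w$, so $v_l'=\sigma^2$. Under $S$,
\[
z_l=\big(r_lx_l+u_l^\dagger w\big)
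+\sum_{n\in S\setminus\{l\}}(u_l^\dagger a_n)x_n .
\]
The last sum and $z_1,\ldots,z_{l-1}$ are functions of the $x_n$ with $n\ne l$
and the $u_i^\dagger w$ with $i<l$. The first term is independent of this
whole collection, and its variance is $r_l^2+\sigma^2$. Hence
$v_l\ge r_l^2+\sigma^2$. Since $h$ decreases on $[1,\infty)$, \eqref{product}
follows. $\blacksquare$

\subsection{Sufficient Condition}

Now let $A$ have i.i.d.\ $\FN(0,1)$ entries, so that it is almost surely
non-degenerate. Let $N\to\infty$, with $K$, $M$, $T$ and $\sigma$ allowed to
depend on $N$. The next theorem contains \cite[Theorem~5]{TN}.

\begin{thm}\label{thm_gauss}
Let $M\ge2K$. Suppose that $M=\Omega(K\log\frac NK)$, or merely that
$M=\Omega(\log N)$, and that
\begin{equation}\label{cond}
\kappa T\log\frac{M}{\sigma^2}\gg\log[K(N-K)].
\end{equation}
Then $\E\Pe\to0$, and $\Pe\le N^{-1/4}$ with probability tending to one over
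$A$. For fixed $\sigma$, condition \eqref{cond} may be replaced by
$T\gg\log N/\log\log N$.
\end{thm}

\textbf{Proof:} Since $\log N\le K+K\log\frac NK$ and $K\le M/2$, either
hypothesis on $M$ gives $M\ge c\log N$ for some $c>0$ and all large $N$.

Fix $S\neq S'$ and use Proposition~\ref{pro_product} with
$j=\lceil d/2\rceil$. Given $A_{S'}$ and $a_{l+1},\ldots,a_j$, the distance
$r_l$ is the norm of a standard Gaussian vector in $V_l^\perp$, a space of
dimension
\[
m_l=M-K-(j-l)\ge M-\tfrac32K\ge M/4 .
\]
This conditional distribution does not depend on the conditioning columns,
which determine $r_{l+1},\ldots,r_j$. So the factors in \eqref{product} are
independent.

We bound the mean of one factor. For $\varepsilon>0$, Markov's inequality
gives
\begin{align}
\Pr\{r_l^2\le\varepsilon M\}
&\le e^{\kappa M}\,\E e^{-\kappa r_l^2/\varepsilon}\notag\\
&=e^{\kappa M}(1+1/\varepsilon)^{-\kappa m_l}
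\le(e\,\varepsilon^{1/4})^{\kappa M}.\label{small}
\end{align}
Fix $\varepsilon$, depending only on $c$ and $\kappa$, so small that this is
at most $N^{-5}$. There is a constant $b>0$ with
$h(1+\varepsilon s)\le s^{-b}$ for all $s>1$. Indeed,
$-\log h(1+\varepsilon s)/\log s$ is positive and continuous on $(1,\infty)$,
with limits $\infty$ and $\frac12$ at the two ends. Take $s=M/\sigma^2$, which
exceeds one by \eqref{cond}. Since $h\le1$,
\[
\E\,h\Big(1+\frac{r_l^2}{\sigma^2}\Big)^{\kappa T}
\le N^{-5}+\Big(\frac M{\sigma^2}\Big)^{-b\kappa T}\le2N^{-5}
\]
for large $N$, by \eqref{cond} and $K(N-K)\ge N-1$.

Multiplying these bounds gives $\E\rho(S,S')\le(2N^{-5})^{d/2}$ for every
pair. Lemma~\ref{lm_union} with $q=\sqrt2\,N^{-5/2}$ yields
$\E\Pe\le N^{-1/2}$ for large $N$. By Markov's inequality,
$\Pr\{\Pe>N^{-1/4}\}\le N^{-1/4}$.

Finally, for fixed $\sigma$ we have $\log(M/\sigma^2)\ge\log\log N-O(1)$,
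while $\log[K(N-K)]\le2\log N$. So $T\gg\log N/\log\log N$ implies
\eqref{cond}. $\blacksquare$

\medskip
Two comments are in order. First, the hypothesis $M\ge2K$ is not printed in
\cite[Theorem~5]{TN}, but the proof there assumes it, through Theorem~1 and
Lemma~1 of that paper. It follows from $M=\Omega(K\log\frac NK)$ when
$K=o(N)$, and also when $K\le N/2$ and the implied constant is at least
$2/\log2$. It cannot simply be deleted. The choice $K=N-1$, $M=1$,
$\sigma^2=\frac12$, $T=\lceil\log^2N\rceil$ satisfies $M\ge K\log\frac NK$ and
\eqref{cond}. Yet with probability tending to one, all the scalar variances
$\Sigma_S$ agree up to a factor $1+O(N^{-1}\log N)$. Then $\beta\to0$, and
\eqref{fano} forces $\Pe\to1$.

Second, the quantity $K\log\frac NK$ enters \cite{TN} because all pairs of
supports are required to be well separated at once. Averaging makes this
unnecessary for $\Pe$. If $M=\Omega(K\log\frac NK)$ does hold, our argument
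gives uniformity over supports as well. It involves at most $KL^2=e^{O(M)}$
distances. By \eqref{small} with $\varepsilon$ small, all of them satisfy
$r_l^2>\varepsilon M$ with probability tending to one. On that event, for
large $N$, we have $\rho(S,S')\le N^{-5d/2}$ for every pair. The error
probability under a given $S$ is at most $\sum_{S'\ne S}\rho(S,S')$, so it
vanishes uniformly in $S$.

\section{Conclusions}\label{sec_concl}

We obtained both recovery theorems of Tang and Nehorai from one scalar
Gaussian estimate. Applied in a basis that diagonalizes the two covariance
matrices, it gives the bound for a fixed matrix. Applied to Gram--Schmidt
vectors, it gives the theorem for the Gaussian ensemble, with no spectral
analysis and with fewer measurements. We did not optimize constants in the
Gaussian case. The method needs directions orthogonal to a wrong support, so
it does not reach the regime $M<K$ studied in \cite{RMT,KM}.

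\end{document}
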